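# A Sharp Threshold for Separating Causal Effects from Network Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Treatments that are dependent along the ties of a network can be strongly associated with outcomes that they do not affect. Available tests typically guard against this by assuming that the dependence is short-ranged, weak, or correctly modeled. We determine how much of it may be left unspecified. Treatments follow an auto-logistic model in which each tie strength may differ by at most $B$ from a parametric working model.

If $(d-1)\tanh B\le1$, a matched test of the sharp null is valid in finite samples and consistent on every network of maximum degree $d$, however strong the dependence. If $(d-1)\tanh B>1$, testing fails on almost every large network with prescribed bounded degrees of at least $d\ge3$. For all $|\tau|$ below a constant independent of the network size, the equal mixture of the data distributions under effects $\tau$ and $-\tau$ is *exactly* a mixture of null distributions. No valid test then has average power above its level, even when treatments were in fact assigned by independent coin flips. The same failure occurs on every large bounded-degree expander when $B$ is large, but never on large lattices.

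## 1 Introduction

### 1.1 Spurious associations in a single network

Socially connected people tend to resemble one another in both behavior and health. Two variables measured on one network may therefore appear associated although neither affects the other (Lee and Ogburn, 2021). This problem is usually distinguished from confounding, because a spurious association is centered at zero over repeated studies. Since an investigator often has only one network, the practical question is whether a sufficiently large network separates such an association from a causal effect.

### 1.2 Challenges of inference under unspecified dependence

Dong and Lee (2026) seek a test of the sharp null that does not require a model for the dependence. They assume that treatments are independent beyond a fixed network distance, keep nearby units out of the same matched set, and bound the remaining covariances using sensitivity parameters.

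Peer influence, however, can travel along paths of any length. In a small-world network the number of paths grows exponentially with their length, so weak individual ties can create dependence across the whole sample. It is then unclear whether a better design or variance estimator would give a useful test, or whether none exists.

### 1.3 Our contribution

We settle this question for auto-logistic treatments on random networks with bounded degrees and minimum degree $d\ge3$. When each tie strength is specified up to an error $B$, arbitrarily small effects can be detected if and only if
$$(d-1)\tanh B\le1 .$$
The threshold involves only the unspecified part of the dependence. The modeled part may be arbitrarily strong.

First, we construct a network-separated matched test that is consistent up to and including the threshold (Theorem 1). Second, we prove that above the threshold, null distributions reproduce the data from a real effect exactly (Theorems 2 and 3). This limits every procedure, whether or not it uses matching. Theorem 4 combines the two results.

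Section 2 reviews earlier work and states the model. Section 3 presents the test, Section 4 the impossibility results, and Section 5 their implications and limitations. All proofs are in the Supplementary Materials.

## 2 Background and problem set-up

### 2.1 Literature review

Markov random fields are a standard description of network dependence (Besag, 1974), including in causal inference (Tchetgen Tchetgen et al., 2021). The closest study of spurious association in these models is by Bhattacharya et al. (2024). They derive null distributions of correlations between independent Ising fields on high-temperature lattices and dense regular graphs. Owusu and Avila Márquez (2026) give a sensitivity analysis for the bias that dependent assignments cause under interference.

Inference from one realization of an Ising model is well developed when the interactions are known or lie in a family of low complexity (Chatterjee, 2007; Mukherjee et al., 2018; Dagan et al., 2021a,b). Here every tie has its own nuisance parameter. Our negative result has the same form as the hardness theorem of Shah and Peters (2020) for conditional independence, but it needs no covariates and has a sharp threshold.

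The equation $(d-1)\tanh B=1$ is the uniqueness threshold of the Ising model on the $d$-regular tree. Such thresholds govern approximate counting (Weitz, 2006; Sly and Sun, 2014). Above it, Montanari et al. (2012) identify the local limit of the plus phase on tree-like regular expanders. We need a stronger description, with exponentially small error for moments of linear order. Our approach is motivated by the theorem of Jonasson and Steif (1999) that a phase can survive an opposing field on nonamenable graphs.

### 2.2 Notation and the null hypothesis of no causal effect

The network $G=(V,E)$ is known and has $n$ units. For $A\subseteq V$, let $\partial A$ be the set of edges between $A$ and its complement. We code treatment as $Z_i\in\{-1,1\}$, multiply vectors coordinatewise, and write $z_I=\prod_{i\in I}z_i$.

Unit $i$ has potential outcomes $Y_i(z)\in[-1,1]$, and we observe $Z$ and $Y=Y(Z)$. The sharp null hypothesis is
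$$H_0:\ Y_i(z)=Y_i(z')\quad\text{for all } i,z,z'.$$
As in randomization inference (Rosenbaum, 2002), the outcomes under $H_0$ form an arbitrary fixed vector $y$.

### 2.3 Assumptions

The auto-logistic, or Ising, law with fields $h$ and tie strengths $J$ is
$$P_{h,J}(z)\propto\exp\Big(\sum_ih_iz_i+\sum_{ij\in E}J_{ij}z_iz_j\Big).$$
A *working model* is a family $\{(h(\gamma),J^0(\gamma)):\gamma\in\Gamma\}$ with $\Gamma\subseteq[-1,1]^p$. Each coordinate is bounded in absolute value by $L$ and is $L$-Lipschitz in $\gamma$, where $p$ and $L$ do not depend on $n$. For example, $h_i$ may be a regression on covariates and $J^0$ an unknown common tie strength.

**Assumption 1 (Bounded unspecified dependence).** The law of $Z$ belongs to
$$\mathcal P(B)=\{P_{h(\gamma),J}:\ \gamma\in\Gamma,\ |J_e-J^0_e(\gamma)|\le B\text{ for all }e\in E\}.$$

A *null distribution* is the law of $(Z,y)$ for a fixed $y$ and $Z\sim P\in\mathcal P(B)$. A test, possibly randomized, has level $\alpha$ if it rejects with probability at most $\alpha$ under every null distribution. The next assumption is used only to study power.

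**Assumption 2 (Constant effect).** Given $Z$, the outcomes are independent and
$$\mathbb E(Y_i\mid Z)=u_i+\tau Z_i,\qquad |u_i|,|\tau|\le1/2 .$$
The baseline $u_i$ is a function of an observed covariate with a bounded number of levels.

For outcomes in $\{-1,1\}$ and $Z\sim P$, denote this law of $(Z,Y)$ by $\Pr_{P,\tau}$. It arises from the potential outcomes $Y_i(z)=\operatorname{sign}(u_i+\tau z_i-U_i)$, where the $U_i$ are uniform on $[-1,1]$ and independent of each other and of $Z$.

## 3 Matching and inference below the threshold

### 3.1 Network-separated design and test statistic

Fix integers $d\ge3$ and $r\ge1$. Without looking at $(Z,Y)$, choose $S$ pairs $(i_s,j_s)$ matched on the covariate, subject to two constraints:

- The $2S$ units are at mutual distance greater than $2r+1$.
- Every unit within distance $r$ of them has degree at most $d$.

On a network of maximum degree $d$, greedy selection gives $S$ of order $n$ for fixed $r$.

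Let $\Lambda_s$ be the set of units within distance $r$ of pair $s$. Define
$$D_s=\tfrac14(Y_{i_s}-Y_{j_s})(Z_{i_s}-Z_{j_s}),$$
$$W_s(\gamma)=\exp\Big\{-\sum_{i\in\Lambda_s}h_i(\gamma)Z_i-\sum_{ij\in E\text{ meeting }\Lambda_s}J^0_{ij}(\gamma)Z_iZ_j\Big\}.$$
The weight removes the modeled dependence around the pair. It is a block version of the interaction-screening weight of Vuffray et al. (2016). It lies in $[\bar W^{-1},\bar W]$, where $\bar W=\exp\{2L(d+1)d^{r+1}\}$.

To bound the influence of the dependence that remains, put $g(x)=\operatorname{artanh}(\tanh B\tanh x)$ and
$$x_1=2B,\qquad x_{k+1}=2g\{(d-1)x_k/2\},\qquad t_r=\tanh(dx_r).$$
Let $T(\gamma)=\sum_sW_s(\gamma)(D_s-t_r)$. We reject $H_0$ when
$$\inf_{\gamma\in\Gamma}T(\gamma)\ge\bar W\sqrt{2S\log(1/\alpha)}.\tag{1}$$

### 3.2 Validity and consistency

**Theorem 1 (Finite-sample validity and consistency).** Suppose Assumption 1 holds.

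(a) The test (1) has level $\alpha$.

(b) There is $c_0=c_0(L,B,d)>0$ such that, under Assumption 2 and for fixed $r$, the power tends to one as $S\to\infty$. The convergence is uniform over networks, $P\in\mathcal P(B)$, and $\tau\ge2t_r/c_0$.

(c) If $(d-1)\tanh B\le1$, then $t_r\to0$ as $r\to\infty$.

Applying (1) to $Y$ and $-Y$ at level $\alpha/2$ gives a two-sided test.

When the entire dependence is strictly below the threshold, neither weights nor separation are needed. We record this standard consequence of correlation decay for comparison.

**Proposition 1 (Root-$n$ inference under weak dependence).** Let $G$ have maximum degree $d$, and let $Z\sim P_{h,J}$ with $|J_e|\le B$. Suppose $t=\tanh B<1/(d-1)$. Take $S$ fixed disjoint pairs with equal marginal treatment probabilities within pairs. Under $H_0$, for $x>0$,
$$\Pr\Big(\sum_sD_s\ge x\Big)\le e^{-x^2/(\chi S)},\qquad\chi=\frac{1+t}{1-(d-1)t}.$$
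If $h$ is bounded and the pairs are matched on the covariate, the resulting test has power tending to one under Assumption 2 whenever $\tau\sqrt S\to\infty$.

## 4 Impossibility of inference above the threshold

### 4.1 Network conditions and an exact factorization

**Condition 1 (Expansion).** Degrees are at most $\Delta$, and $|\partial A|\ge\varphi|A|$ whenever $|A|\le n/2$, where $\varphi>0$.

**Condition 2 (Branching and local sparsity).** For positive constants $b,\eta,\delta$ and an integer $k\ge1$:

(i) Every directed edge is the last edge of at least $b^k$ nonbacktracking walks with $k+1$ edges.

(ii) Every cycle has length at least $1/\eta$.

(iii) Every set of $v\le\delta n$ vertices spans at most $(1+\eta)v$ edges.

Let $\mu_\beta$ be the Ising law with zero fields and strength $\beta$ on every edge.

**Theorem 2 (Exact factorization).** Let a graph satisfy Condition 1, and suppose that either

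(a) Condition 2 holds with $b\tanh B>1$ and $\eta\le\eta_0(\Delta,B,b,k)$, or

(b) $B\ge B_0(\Delta,\varphi)$,

where $\eta_0>0$ and $B_0<\infty$ are suitable constants. Then there are $\varepsilon>0$ and $n_0$, depending only on the constants in these hypotheses, with the following property. If $n\ge n_0$, there is $\beta\in(0,B]$ such that every $w\in[-\varepsilon,\varepsilon]^n$ admits a probability distribution $\nu_w$ on $\{-1,1\}^n$ satisfying
$$\sum_\sigma\nu_w(\sigma)\mu_\beta(\sigma z)=\frac12\Big\{\prod_i\frac{1+w_iz_i}2+\prod_i\frac{1-w_iz_i}2\Big\}\quad\text{for all }z.\tag{2}$$

The law $z\mapsto\mu_\beta(\sigma z)$ has zero fields and tie strengths $\beta\sigma_i\sigma_j$, as in the model of Mattis (1976). Thus (2) writes independent biased coins, with a random overall sign, as a mixture of laws in which every coin is fair.

Fourier inversion gives a signed solution $\nu_w$ of (2), and the difficulty is to show that it is nonnegative. We first continue the plus phase of $\mu_\beta$ analytically beyond the Lee–Yang circle. We then obtain positivity from a maximum principle whose constants do not depend on $n$.

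### 4.2 Null distributions that reproduce a causal effect

**Theorem 3 (No valid test has power).** Suppose $G$ has a spanning subgraph satisfying the hypotheses of Theorem 2, with $n\ge n_0$. Let $P$ be any law in the working model, and let $|\tau|\le\varepsilon/2$. Then $\frac12(\Pr_{P,\tau}+\Pr_{P,-\tau})$ is a mixture of null distributions whose treatment laws have the same fields as $P$. Consequently, every level-$\alpha$ test satisfies
$$\tfrac12\big\{{\Pr}_{P,\tau}(\text{reject})+{\Pr}_{P,-\tau}(\text{reject})\big\}\le\alpha.\tag{3}$$

Three special cases show the scope of this result.

- If $h=0$, every unit is treated with probability exactly $1/2$ under every null distribution in the mixture. Knowing the propensity scores does not help.
- If also $J^0=0$ and $u=0$, the alternative is a randomized experiment with i.i.d. units. Diagnostics for network autocorrelation cannot reveal the problem.
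- If $J^0_e\ge B$ for all $e$, all tie strengths in the mixture are nonnegative. The result does not require antagonistic ties.

The conclusion persists when both variables are required to be Markov random fields.

**Corollary 1 (Exact nonsense correlation).** Let $G$ be as in Theorem 3 and let $|\varrho|\le\varepsilon^2$. Choose a sign by a fair coin, and draw $n$ i.i.d. pairs of fair $\pm1$ variables with correlation $\pm\varrho$. The resulting law is a mixture of laws under which $Z$ and $Y$ are independent zero-field Ising vectors on $G$ with tie strengths in $[-B,B]$.

### 4.3 The sharp threshold

**Theorem 4 (Sharp threshold).** Fix $3\le d\le\Delta$, $B>0$ and $\alpha\in(0,1)$. Draw $G$ uniformly among simple graphs with prescribed degrees in $[d,\Delta]$, at least a fixed positive fraction of which equal $d$. The following hold uniformly over a set of networks whose probability tends to one, for any working model with given $p$ and $L$.

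(a) If $(d-1)\tanh B\le1$, there is a level-$\alpha$ test whose power under Assumption 2 tends to one for every fixed $\tau\ne0$, uniformly over $\mathcal P(B)$.

(b) If $(d-1)\tanh B>1$, there is $\tau_0=\tau_0(d,\Delta,B)>0$ such that (3) holds for every level-$\alpha$ test, every $P$ in the working model, and all $|\tau|\le\tau_0$.

Consider a random $d$-regular network with $h=0$ and $J^0=0$. By Proposition 1 and Theorem 4, the smallest detectable effect jumps from order $n^{-1/2}$ to order one as $B$ crosses the threshold.

The conditional odds ratio between the treatments of two tied units is $e^{4J_e}$. The threshold therefore allows each such odds ratio to be misspecified by a factor $\{d/(d-2)\}^2$. This factor is $9$ for $d=3$ and about $1.33$ for $d=15$.

### 4.4 Comparison with spatial data

**Proposition 2 (Blocks with small boundaries).** Let $G$ have bounded degree and contain $S$ disjoint, mutually nonadjacent sets $\Lambda_s$ of bounded size with $|\partial\Lambda_s|\le\rho|\Lambda_s|$. For every $B$, there is a level-$\alpha$ test whose power against $\Pr_{P,\tau}$ with $u=0$ tends to one as $S\to\infty$, for all $P\in\mathcal P(B)$ and each fixed $\tau$ with $|\tau|>\tanh(B\rho)$.

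In a lattice, large boxes make $\rho$ arbitrarily small. The failure in Theorem 3 therefore occurs on a random 6-regular network as soon as $\tanh B>1/5$. It occurs for no $B$ on the three-dimensional lattice, which has the same degree.

## 5 Discussion

Below the threshold, network dependence differs from unmeasured confounding in a concrete way: enough data detect any fixed effect. Above it, dependence acts like hidden bias, because a fixed range of effects remains undetectable however large the network is. Some quantitative restriction on the dependence, such as the finite range assumed by Dong and Lee (2026), is therefore necessary. The Markov property, bounded degrees, overlap and known propensities do not replace it.

The results have several limitations. They concern binary treatments, pairwise interactions and bounded degrees, and our model does not contain all finite-range models. The test (1) locates the threshold, but its sample-size requirement grows very quickly with $r$. On irregular networks it uses low-degree regions, so it relies on the effect being present there. We have not optimized $\varepsilon$ or $n_0$. Finally, the least favorable tie strengths are related to the fixed outcomes. Randomization inference permits this, but assumptions that exclude it may give a different threshold.

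# Supplementary Materials

## S1 Proofs for the tests

### S1.1 Proof of Theorem 1

**Step 1: Boundary influence.** We use the recursion of Weitz (2006). Consider an Ising law with $|J_e|\le B$ on a graph of maximum degree $d$, and let $\lambda_v(G,h)$ be half the log odds of $Z_v=1$. Let $v_1,v_2,\dots$ be the neighbors of $v$, with strengths $J_1,J_2,\dots$.

Fixing $Z_v=\pm1$ adds $\pm J_l$ to the field at $v_l$. Changing these signs one at a time gives
$$\lambda_v(G,h)=h_v+\sum_lg_l\{\lambda_{v_l}(G-v,h^{(l)})\},\qquad g_l(x)=\operatorname{artanh}(\tanh J_l\tanh x).\tag{S1}$$
Here $h^{(l)}$ adds $J_j$ at $v_j$ for $j<l$ and $-J_j$ at $v_j$ for $j>l$.

We have $|g_l|\le B$ and $|g_l'|\le g'\le\tanh B$. Since $g'$ is even and decreases in $|x|$,
$$|g_l(x)-g_l(x')|\le2g(|x-x'|/2).$$
It follows by induction on $k$ that changing the fields at distance at least $k$ from $v$ changes $\lambda_v$ by at most $\deg(v)\,x_k$. The induction uses that $v_l$ has degree at most $d-1$ in $G-v$.

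If $(d-1)\tanh B\le1$, then $2g\{(d-1)x/2\}<x$ for all $x>0$. Hence $x_k\downarrow0$, which proves (c).

**Step 2: Validity.** Condition on the treatments outside $\bigcup_s\Lambda_s$. The sets $\Lambda_s$ are disjoint and nonadjacent, so their treatment vectors are conditionally independent.

Let $\gamma$ be the true parameter, and tilt the conditional law on $\Lambda_s$ by $W_s(\gamma)$. The tilted law is an Ising law with strengths $J-J^0(\gamma)$. Its fields vanish except at distance exactly $r$ from the pair. By Step 1 and comparison with zero fields, $Z_{i_s}$ and $Z_{j_s}$ have tilted means of absolute value at most $t_r$.

Under $H_0$, the term $W_s(\gamma)(D_s-t_r)$ therefore has nonpositive conditional mean. It lies in an interval of length $2\bar W$, so Hoeffding's inequality proves (a).

**Step 3: Power.** For any $\gamma$, the tilted law has fields and strengths bounded in terms of $L,B,d$. It therefore gives probability at least some $c_0>0$ to $\{Z_{i_s}\ne Z_{j_s}\}$.

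Since $\mathbb E(D_s\mid Z)=\tau\mathbf 1\{Z_{i_s}\ne Z_{j_s}\}$, each term of $T(\gamma)$ has conditional mean at least $t_r/\bar W$ when $c_0\tau\ge2t_r$. The terms are conditionally independent, so
$$\Pr\{T(\gamma)\le St_r/(2\bar W)\}\le\exp\{-St_r^2/(8\bar W^4)\}.$$
The function $T/S$ is Lipschitz in $\gamma$ with a constant independent of $S$. A union bound over a finite net shows that $\inf_\gamma T(\gamma)\ge St_r/(4\bar W)$ with probability tending to one. This proves (b). $\square$

### S1.2 Proofs of Propositions 1 and 2

For Proposition 1, differentiate (S1). Induction on the number of vertices gives
$$\sum_j|\partial\lambda_v/\partial h_j|\le1+\frac{t\deg(v)}{1-(d-1)t}\le\chi.$$
Since $\operatorname{Cov}(Z_v,Z_j)=\partial\tanh\lambda_v/\partial h_j$, the covariance matrix has norm at most $\chi$ for every $h$. This matrix is the Hessian of the log partition function, so
$$\log\mathbb E\,e^{a\cdot(Z-\mathbb EZ)}\le\chi\|a\|^2/2\quad\text{for all }a\in\mathbb R^n.$$
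Under $H_0$, $\sum_sD_s$ is a centered linear form whose coefficients have squared norm at most $S/2$. Chernoff's bound gives the stated inequality.

When $h$ is bounded, each pair is discordant with conditional probability at least some $c>0$ given all other treatments. Thus $\mathbb E(\sum_sD_s\mid Z)\ge c\tau S/2$ with probability tending to one, while the conditional variance is at most $S$. This proves the power statement.

For Proposition 2, define $W_s$ from the given sets $\Lambda_s$, and replace $D_s-t_r$ by
$$\mathbf 1\{Z=Y\text{ on }\Lambda_s\}-e^{2B|\partial\Lambda_s|}\,\mathbf 1\{Z=-Y\text{ on }\Lambda_s\}.$$
Under the tilted null law, reversing all treatments in $\Lambda_s$ changes the log probability by at most $2B|\partial\Lambda_s|$. The tilted mean is therefore nonpositive. Under the alternative, the mean given $Z$ is
$$\Big(\frac{1+\tau}2\Big)^{|\Lambda_s|}-e^{2B|\partial\Lambda_s|}\Big(\frac{1-\tau}2\Big)^{|\Lambda_s|},$$
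which is positive for $\tau>\tanh(B\rho)$. Steps 2 and 3 apply, with $\bar W$ in (1) replaced by a bound on the new weighted terms. Negative effects are handled by using $-Y$. $\square$

## S2 Proof of Theorem 2

In this section $c,C>0$ depend only on the constants of Theorem 2 and on any displayed subscripts. We take $n$ sufficiently large throughout. Put $a=e^{-2\beta}$ and
$$Q(\zeta)=\sum_{A\subseteq V}a^{|\partial A|}\prod_{i\in A}\zeta_i,\qquad\mathbb D_R=\{\zeta\in\mathbb C^n:\max_i|\zeta_i|\le R\}.$$
We identify a configuration with its set $A$ of minus signs. Let $\zeta^I$ equal $-1$ on $I$ and $1$ elsewhere. Then
$$\hat\mu(I):=\mathbb E_{\mu_\beta}Z_I=Q(\zeta^I)/Q(\mathbf 1).$$

We use two classical facts. First, $Q(\zeta)\ne0$ when all $|\zeta_i|<1$ (Lee and Yang, 1952). Second, $\hat\mu(I\cup I')\ge\hat\mu(I)\hat\mu(I')\ge0$ for disjoint $I,I'$ (Kelly and Sherman, 1968).

### S2.1 Continuation beyond the Lee–Yang circle

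As in Barvinok (2016), we truncate the Taylor series of $\log Q$. Here the truncation has linear degree and is evaluated outside the unit polydisc. In case (b) of Theorem 2, set $\delta=1/2$.

**Lemma S1.** There are $\beta_0\in(0,B)$, $R\in(1,2]$ and $M\ge1$ such that the following holds for all $\beta\in[\beta_0,B]$. The Taylor polynomial $H$ of $\log Q$ at $0$, of total degree $N_0=\lfloor\delta n\rfloor$, satisfies $|\partial_iH|\le M$ on $\mathbb D_R$ for every $i$.

*Proof.* It suffices to find, for some $R_1\in(1,2]$, a uniformly bounded holomorphic function on the interior of $\mathbb D_{R_1}$ that agrees with $\partial_i\log Q$ in degrees below $N_0$. Cauchy's estimate for its homogeneous parts then gives the lemma with $R=\sqrt{R_1}$.

**Step 1: A polymer bound.** This argument goes back to Gruber and Kunz (1971). Consider objects $F$, called polymers, with complex weights $w(F)$ and nonempty supports $\bar F$ in a finite ground set. Let $\Xi(U)$ be the sum of $\prod w(F)$ over families with disjoint supports contained in $U$. Suppose that $\lambda>1$ and
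$$\sum_{F:\,x\in\bar F}|w(F)|\lambda^{|\bar F|}\le\lambda-1\quad\text{for every }x.\tag{S2}$$
Then $\Xi(U)\ne0$ and $|\Xi(U\setminus x)/\Xi(U)|\le\lambda$. Indeed, by induction on $|U|$, the sum in
$$\frac{\Xi(U)}{\Xi(U\setminus x)}=1+\sum_{F:\,x\in\bar F\subseteq U}w(F)\frac{\Xi(U\setminus\bar F)}{\Xi(U\setminus x)}$$
has modulus at most $1-1/\lambda$.

**Step 2: Case (b).** Following Jenssen et al. (2020), take as polymers the connected vertex sets $F$ with $|F|\le n/2$. The support is the set of edges meeting $F$, and $w(F)=a^{|\partial F|}\zeta_F$. Then $\Xi(E)$ agrees with $Q$ through degree $N_0$.

At most $(e\Delta)^v$ connected sets of size $v$ contain a given vertex, and $|w(F)|\le(2a^\varphi)^{|F|}$ on $\mathbb D_2$. Take $\beta_0=B/2$, and choose $B_0$ so that $e\Delta2^{\Delta+1}e^{-\varphi B_0}\le1/3$. Then (S2) holds with $\lambda=2$. The same geometric series bounds
$$\partial_i\log\Xi(E)=\sum_{F\ni i}\partial_iw(F)\,\frac{\Xi(E\setminus\bar F)}{\Xi(E)}$$
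on $\mathbb D_2$. This proves case (b). The remaining steps treat case (a).

**Step 3: Complex messages.** Choose $\beta_0<B$ with $tb>1$, where $t=\tanh\beta_0$. For directed edges, write $e'\prec e$ if $e'=(l,i)$ and $e=(i,j)$ with $l\ne j$. Let $(\mathcal Ny)_e=\sum_{e'\prec e}y_{e'}$. By Condition 2(i), the vector $y=\sum_{j=0}^{k-1}b^{-j}\mathcal N^j\mathbf 1$ satisfies
$$1\le y_e\le C,\qquad\mathcal Ny\ge by.$$

Let $f(x)=(a+x)/(1+ax)$. For $|x|<1$ we have $|f(x)|\le f(|x|)<1$. Also, $f(e^{-s})\le e^{-ts+Cs^2}$ for $0\le s\le1$ and $\beta\ge\beta_0$. Put $\rho_e=e^{-sy_e}$ for a small fixed $s>0$. Since $tb>1$, there is $R_1\in(1,2]$ with
$$\prod_{e'\prec e}f(\rho_{e'})\le\rho_e/R_1^2\quad\text{for all }e.$$

For $\zeta\in\mathbb D_{R_1}$, consider the map
$$x'_{ij}=\zeta_i\prod_{l\sim i,\ l\ne j}f(x_{li}).$$
It sends the polydisc with radii $\rho_e$ into the one with radii $\rho_e/R_1$. Put $v_e(x)=\rho_e(1-|x_e|^2/\rho_e^2)$. The Schwarz–Pick inequality on a polydisc gives
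$$\sum_{e'\prec e}\Big|\frac{\partial x'_e}{\partial x_{e'}}\Big|v_{e'}(x)\le\frac{\rho_e}{R_1}\Big(1-\frac{R_1^2|x_e'|^2}{\rho_e^2}\Big)\le\frac{v_e(x')}{R_1}.$$
Thus the map is a contraction for the maximum of the coordinatewise hyperbolic distances. Its iterates from $0$ converge uniformly to a fixed point $x(\zeta)$, which is holomorphic in $\zeta$.

Let $\mathsf A(e,e')$ be the derivative $\partial x'_e/\partial x_{e'}$ at this fixed point. There $c\le v_e\le1$. Iterating the last inequality gives, for every $e_1$,
$$\sum_{e_\ell\prec\cdots\prec e_2\prec e_1}\ \prod_{j=1}^{\ell-1}|\mathsf A(e_j,e_{j+1})|\le CR_1^{-\ell}.\tag{S3}$$

**Step 4: The loop series.** We derive the expansion of Chertkov and Chernyak (2006) at this complex fixed point. Its use as a polymer expansion follows Macris and Vuffray (2016). Define
$$X_i=\zeta_i\prod_{l\sim i}f(x_{li})=x_{ij}f(x_{ji}),$$
$$\Theta_{ij}=1+a(x_{ij}+x_{ji})+x_{ij}x_{ji}=(1+ax_{ji})(1+X_i).$$
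The moduli of $1+X_i$, $1+ax_{ji}$ and $\Theta_{ij}$ lie in $[c,C]$. Direct multiplication shows that
$$\Theta_{ij}\begin{pmatrix}1&a\\a&1\end{pmatrix}=\binom{1+ax_{ji}}{a+x_{ji}}\binom{1+ax_{ij}}{a+x_{ij}}^{\!\top}+(1-a^2)\binom{-x_{ij}}1\binom{-x_{ji}}1^{\!\top}.$$

Insert this identity at every edge in the definition of $Q$. Let $F$ be the set of edges at which the second term is chosen, and let $F_i$ be the set of neighbors of $i$ in $F$. Summing over the state of each vertex gives
$$Q=Q_*\sum_{F\subseteq E}(1-a^2)^{|F|}\prod_iq_i(F),$$
where $Q_*\ne0$ does not depend on $F$, and
$$q_i(F)=\frac{\prod_{j\in F_i}(-x_{ij})+\zeta_i\prod_{j\sim i,\ j\notin F_i}f(x_{ji})}{(1+X_i)\prod_{j\in F_i}(1+ax_{ji})}.$$

These factors are bounded. We have $q_i=1$ when $F_i$ is empty and $q_i=0$ when $|F_i|=1$. For nonempty $F_i$, the function $q_i$ is divisible by $\zeta_i$. When $F_i=\{j,l\}$, its numerator equals $(1+X_i)\zeta_i\prod_{j'\sim i,\ j'\ne j,l}f(x_{j'i})$. Since $f'(x)=(1-a^2)/(1+ax)^2$, it follows that
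$$(1-a^2)q_i(F)=\mathsf A\big((i,j),(l,i)\big)\,\Theta_{il}/\Theta_{ij}.\tag{S4}$$

Take as polymers the connected subgraphs of minimum degree at least two, supported on their vertices, with weights $w(F)=(1-a^2)^{|F|}\prod_{j\in\bar F}q_j(F)$. Here $|F|$ counts edges. Then $Q=Q_*\Xi(V)$.

The same expansion applies to $\partial_iQ$, with the numerator of $q_i$ replaced by $\prod_{j\sim i,\ j\notin F_i}f(x_{ji})$. Call the resulting weights $w_i(F)$. Near $\zeta=0$,
$$\partial_i\log Q=\sum_Fw_i(F)\,\frac{\Xi(V\setminus\bar F)}{\Xi(V)}.\tag{S5}$$
The sum is over connected subgraphs containing $i$ in which every other vertex has degree at least two. It includes the single vertex $i$.

In (S5) and in $\Xi$, discard all subgraphs with more than $N_0$ vertices. By the divisibility just noted, this changes no Taylor term of degree below $N_0$.

**Step 5: Convergence.** Consider a remaining subgraph $F$ in (S5) with $v\ge2$ vertices. It has at most one leaf, so it contains a cycle. By Condition 2,
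$$v\ge1/\eta,\qquad v\le|F|\le(1+\eta)v.$$

Mark $i$ and all vertices of degree at least three. The degree sum shows that at most $2(|F|-v)+2$ vertices are marked. They divide $F$ into $m$ chains whose interior vertices have degree two, where
$$m\le3(|F|-v)+2\le5\eta v.$$
Along each chain, the ratios of $\Theta$ in (S4) telescope. Hence $|w(F)|$ and $|w_i(F)|$ are at most $C^m$ times the product of the factors $|\mathsf A|$ along the chains, for any choice of their orientations.

Explore the chains from $i$, starting each one at an endpoint already reached. This encodes $F$ by a rooted plane tree with $m$ edges, each labeled by a nonbacktracking walk that starts where its parent ends, or at $i$ if it has no parent. There are at most $4^m$ such trees.

Orient each chain toward its starting point, and sum over the labels from the leaves upward using (S3). For fixed $m$, the sum of $|w(F)|R_1^{|F|/2}$ is at most $C_1^m$, and the same holds for $w_i$. With $\lambda=R_1^{1/4}$ and $v\ge m/(5\eta)$, we obtain
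$$\sum_F|w(F)|\lambda^{|\bar F|}\le\sum_{m\ge1}\big(C_1\lambda^{-1/(5\eta)}\big)^m,$$
and likewise for $w_i$.

The constants $C_1$ and $\lambda$ depend only on $\Delta,B,b,k$. Choose $\eta_0$ so that the right side is at most $\lambda-1$. By Step 1, the truncated form of (S5) is then holomorphic and uniformly bounded. $\square$

### S2.2 Identification of the plus phase

Put $\Phi=e^H$, $\psi(x)=H(e^x\mathbf 1)$ and $m_\beta=\psi'(0)$, so that $|m_\beta|\le Mn$. Let $Q_{\le K}$ be the part of $Q$ of degree at most $K$.

**Lemma S2.** Fix $\theta\in(0,\delta/2]$. Uniformly in $\beta\in[\beta_0,B]$ and $I\subseteq V$, with $m=m_\beta$:

(i) $Q(\mathbf 1)\le e^{o(n)}\Phi(\mathbf 1)$.

(ii) $Q_{\le m-\theta n}(\mathbf 1)\le e^{-c_\theta n}\Phi(\mathbf 1)$.

(iii) $|Q_{\le m+\theta n}(\zeta^I)-\Phi(\zeta^I)|\le e^{-c_\theta n+4M|I|}\Phi(\mathbf 1)$.

*Proof.* **Step 1: Inside the unit polydisc.** Cauchy's estimate gives $|\psi''|\le Cn$ on the half-plane with real part at most $(\log R)/2$. For small $x>0$, therefore,
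$$\psi(-x)\le\psi(0)-mx+Cnx^2.\tag{S6}$$

For $\zeta\in\mathbb D_1$, the polynomial $u\mapsto Q(u\zeta)$ has degree at most $n$ and no zeros in $|u|<1$. The $j$th Taylor coefficient of its logarithm thus has modulus at most $n/j$. For fixed $x>0$, uniformly in $|u|\le e^{-x}$,
$$\Phi(u\zeta)/Q(u\zeta)=1+O_x(e^{-x\delta n}).\tag{S7}$$

Part (i) follows from $Q(\mathbf 1)\le e^{xn}Q(e^{-x}\mathbf 1)$, since $x$ is arbitrarily small. Part (ii) follows, for $x$ a small multiple of $\theta$, from
$$Q_{\le m-\theta n}(\mathbf 1)\le e^{x(m-\theta n)}Q(e^{-x}\mathbf 1)\le2\Phi(\mathbf 1)e^{-x\theta n+Cnx^2}.$$

**Step 2: Low degrees.** Put $K=m+\theta n$, and let a subscript $j$ denote the homogeneous part of degree $j$. Cauchy's formula on $|u|=e^{-x}$, together with (S6), (S7) and $|Q(u\zeta^I)|\le Q(e^{-x}\mathbf 1)$, gives
$$\sum_{j\le K}|Q_j(\zeta^I)-\Phi_j(\zeta^I)|\le C_x\Phi(\mathbf 1)e^{-x\delta n/2+Cnx^2}.$$

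**Step 3: High degrees.** Give $A$ probability proportional to $a^{|\partial A|}e^{-x|A|}$. Condition on its restriction to the complement of an independent set of size at least $n/(\Delta+1)$. The remaining indicators are independent with probabilities in $[c,1-c]$. Hence
$$|Q(e^{-x+\mathrm iy}\mathbf 1)|\le Q(e^{-x}\mathbf 1)e^{-cny^2},\qquad|y|\le\pi.$$
By (S6) and (S7),
$$\operatorname{Re}\psi(-x+\mathrm iy)\le\psi(0)-mx+Cnx^2-cny^2+1.$$

On the segment from $-x+\mathrm iy$ to $x+\mathrm iy$ we have $\operatorname{Re}\psi'\le m+Cn(x+|y|)$. Integrating and maximizing over $y$ gives
$$\operatorname{Re}\psi(x+\mathrm iy)\le\psi(0)+mx+Cnx^2+1.$$
Also, $|H(u\zeta^I)-H(u\mathbf 1)|\le4M|I|$ for $|u|\le R$. Cauchy's formula on $|u|=e^x$ now yields
$$\sum_{j>K}|\Phi_j(\zeta^I)|\le C_x\Phi(\mathbf 1)e^{4M|I|-x\theta n+Cnx^2}.$$
Taking $x$ to be a small multiple of $\theta$ in Steps 2 and 3 proves (iii). $\square$

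### S2.3 Exclusion of other phases

**Lemma S3.** For each $\theta\in(0,\delta/2]$ there is $\beta\in[\beta_0,B]$ such that
$$\mu_\beta\big\{\min(|A|,n-|A|)>m_\beta+12\theta n\big\}\le e^{-c_\theta n}.$$

*Proof.* Divide $[\beta_0,B]$ into $\lceil2M/\theta\rceil$ equal intervals. Since $|m_\beta|\le Mn$, one interval $[\beta',\beta]$ satisfies
$$m'\le m+\theta n,\qquad\text{where }m'=m_{\beta'},\ m=m_\beta.$$
Put $p_1=1-e^{-2\beta'}$, $p_3=1-e^{-2\beta}$ and $p_2=(p_1+p_3)/2$.

Let $\pi_p$ be the random-cluster measure on $\omega\subseteq E$, with weights $\{p/(1-p)\}^{|\omega|}2^{\#\text{clusters}}$. It satisfies the FKG inequality. When $p=1-e^{-2\beta}$, assigning independent fair signs to its clusters produces $\mu_\beta$ (Grimmett, 2006).

Fix a large integer $s$, depending on $\theta$. Call a cluster *small* if it has fewer than $s$ vertices, and *large* otherwise. Let $N(\omega)$ count the vertices in small clusters. By Hoeffding's inequality, given $\omega$, the number of minus signs in small clusters is within $\theta n$ of $N/2$, except with probability $2e^{-2\theta^2n/s}$.

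**Step 1: An upper bound on $N$.** Lemma S2(i) and (iii) give $\mu_{\beta'}(|A|\le m'+\theta n)\ge e^{-o(n)}$. Hence the increasing event $\mathcal E=\{N\le2m'+4\theta n\}$ has $\pi_{p_1}(\mathcal E)\ge e^{-o(n)}$.

Let $\mathcal D=\{N\ge2m'+5\theta n\}$, a decreasing event, which we may assume is nonempty. We use an argument of the type in Grimmett and Piza (1997). By FKG, $\pi_p(\cdot\mid\mathcal E)$ stochastically dominates $\pi_p(\cdot\mid\mathcal D)$. One edge changes $N$ by less than $2s$, so the two configurations in a monotone coupling differ in at least $\theta n/(2s)$ edges. Therefore
$$\frac d{dp}\log\frac{\pi_p(\mathcal E)}{\pi_p(\mathcal D)}=\frac{\mathbb E(|\omega|\mid\mathcal E)-\mathbb E(|\omega|\mid\mathcal D)}{p(1-p)}\ge\frac{2\theta n}s.$$
Integrating from $p_1$ to $p_2$ shows that $\pi_{p_2}(\mathcal D)$ is exponentially small.

**Step 2: A lower bound on $N$.** Given $\omega$, with probability at least $2^{-1-n/s}$ all large clusters are positive and $|A|\le N/2$. By Lemma S2(ii) and (iii),
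$$\pi_{p_3}(N\le2m-2\theta n)\le2^{1+n/s}\mu_\beta(|A|\le m-\theta n)\le2^{2+n/s}e^{-c_\theta n}.$$
This is exponentially small when $s$ is large.

**Step 3: Merging large clusters.** The conditional probability that an edge is present is $p$ if its endpoints are otherwise connected, and $p/(2-p)$ if not. It increases with the configuration. It also increases by at least $q=(p_3-p_2)/2$ when $p_2$ is replaced by $p_3$. Coupling the heat-bath chains therefore gives
$$\omega\sim\pi_{p_2},\qquad\omega'\sim\pi_{p_3},\qquad\omega'\supseteq\omega\cup\xi,$$
where $\xi$ contains each edge independently with probability $q$ and is independent of $\omega$.

We now sprinkle as in Alon et al. (2004). By Condition 1 and Menger's theorem, two disjoint sets of at least $\theta n$ vertices are joined by at least $\varphi\theta n$ edge-disjoint paths. At least half of these have length at most $\Delta/(\varphi\theta)$. The probability that $\xi$ contains none of them is at most $e^{-c_\theta n}$, with a constant independent of $s$.

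There are at most $3^{n/s}$ pairs of disjoint unions of large $\omega$-clusters. For large $s$, except with exponentially small probability, $\omega'$ joins every such pair in which both unions have at least $\theta n$ vertices. Some $\omega'$-cluster $\mathcal C$ then contains all but $3\theta n$ of the vertices in large $\omega$-clusters. Otherwise the $\omega'$-clusters could be split into two groups, each containing at least $\theta n$ of those vertices.

**Step 4: Conclusion.** The large $\omega'$-clusters other than $\mathcal C$ contain at most $3\theta n+N(\omega)-N(\omega')$ vertices. Assign signs to the clusters of $\omega'$. Except with exponentially small probability, the number of vertices whose sign differs from that of $\mathcal C$ is at most
$$4\theta n+N(\omega)-N(\omega')/2\le2m'-m+10\theta n\le m+12\theta n.\qquad\square$$

### S2.4 A dimension-free positivity lemma

**Lemma S4.** Let $H$ be any real polynomial with $|\partial_iH|\le M$ on $\mathbb D_R$ for all $i$, where $1<R\le2$. Put $K_0=e^{17M}$. If $w\in\mathbb R^n$ and $\|w\|_\infty\le(R-1)^2/(96K_0)$, then
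$$\Psi(w):=\sum_{I\subseteq V}w_I\,e^{H(\mathbf 1)-H(\zeta^I)}\ge\exp(-2K_0n\|w\|_\infty).$$

*Proof.* Let $\mathsf P_j$ be the operator that sets $\zeta_j=-1$. Put $\ell_j=\log(1+w_j)$ and $\ell=\max_j|\ell_j|\le2\|w\|_\infty$. For $s\in[0,1]$, define
$$F_s=\prod_j\{1+(e^{s\ell_j}-1)\mathsf P_j\}\,e^{-H}.$$
The $\mathsf P_j$ are commuting projections, so
$$\partial_sF_s=\sum_j\ell_j\mathsf P_jF_s,\qquad\Psi(w)=F_1(\mathbf 1)/F_0(\mathbf 1).$$

Let $r(s)=R-s(R-1)/2$. We claim that, for all $s\in[0,1]$ and all $i$,
$$F_s\ne0\quad\text{and}\quad|\partial_iF_s/F_s|<2Me^s\quad\text{on }\mathbb D_{r(s)}.\tag{S8}$$
While (S8) holds, integration in one coordinate gives $|\mathsf P_jF_s/F_s|\le e^{6eM}\le K_0$, and hence
$$|\partial_sF_s|\le n\ell K_0|F_s|.\tag{S9}$$
Since $F_s(\mathbf 1)$ is real and $F_0(\mathbf 1)>0$, the claim implies the lemma.

Suppose (S8) first fails at $s_0$, which must be positive. By (S9), $F_{s_0}$ has no zero on $\mathbb D_r$, where $r=r(s_0)$. Thus some $|\partial_iF_{s_0}/F_{s_0}|$ attains the maximum value $M_0=2Me^{s_0}$ at a point $\zeta^*\in\mathbb D_r$. Let $g_s$ be $\partial_iF_s/F_s$ multiplied by a constant of modulus one, chosen so that $g_{s_0}(\zeta^*)=M_0$. Differentiation gives
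$$\partial_sg_s=\sum_{j\ne i}\ell_j\frac{\mathsf P_jF_s}{F_s}(\mathsf P_jg_s-g_s)-\ell_i\frac{\mathsf P_iF_s}{F_s}g_s.\tag{S10}$$

We bound each difference in (S10) by a radial derivative. Let $\phi$ be holomorphic near the closed unit disc, with $|\phi|\le1$ on the disc and $\phi(1)=1$. If $\phi$ is nonconstant, Julia's lemma states that $\phi'(1)>0$ and
$$\frac{|1-\phi(z)|^2}{1-|\phi(z)|^2}\le\phi'(1)\frac{|1-z|^2}{1-|z|^2},\qquad|z|<1.$$
Consequently, $|1-\phi(z)|\le2\phi'(1)(1+|z|)/(1-|z|)$.

Apply this to $g_{s_0}/M_0$ in coordinate $j$. Either that function is constant, or $|\zeta_j^*|=r$ by the maximum principle. In both cases $d_j=\zeta_j^*\partial_jg_{s_0}(\zeta^*)$ is real and nonnegative, and
$$|\mathsf P_jg_{s_0}-g_{s_0}|(\zeta^*)\le2d_j\frac{r+1}{r-1}\le\frac{12d_j}{R-1}.$$

Consider the function $s\mapsto\operatorname{Re}g_s(\zeta^*r(s)/r)$. Since $-r'(s_0)/r\ge(R-1)/4$, its derivative at $s_0$ is at most
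$$\ell K_0M_0+\Big(\frac{12\ell K_0}{R-1}-\frac{R-1}4\Big)\sum_jd_j<M_0.$$
But this function is below $2Me^s$ for $s<s_0$ and equals it at $s_0$. Its derivative there is therefore at least $M_0$, a contradiction. $\square$

### S2.5 Completion of the proof

Take $\theta=\min(\delta,e^{-2M})/48$ and $\beta$ from Lemma S3. Put $m=m_\beta$, $K=m+12\theta n$ and
$$\kappa(I)=\Phi(\zeta^I)/\Phi(\mathbf 1)\in[e^{-2M|I|},e^{2M|I|}].$$

We first check that $K<n/2$. Lemma S2(iii), applied with $12\theta$ and $|I|\le1$, gives
$$\mathbb E_{\mu_\beta}\big(n-2|A|\ \big|\ |A|\le K\big)\ge ne^{-2M}-o(n).$$
By Lemma S2(ii), the left side is at most $n-2m+2\theta n+o(n)$. Thus
$$2K\le n-ne^{-2M}+26\theta n+o(n)<n.$$

For even $|I|$, the sets $A$ and $V\setminus A$ contribute equally to $Q(\zeta^I)$. Lemma S3 therefore gives
$$Q(\zeta^I)=2Q_{\le K}(\zeta^I)+O(e^{-cn})Q(\mathbf 1).$$
Combining this with Lemma S2(iii), also for $I=\varnothing$, we obtain
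$$\hat\mu(I)=\kappa(I)+O(e^{-cn+4M|I|}).$$
In particular, $\hat\mu(\{i,j\})\ge e^{-6M}$ for all $i\ne j$. Splitting an even set into pairs gives $\hat\mu(I)\ge e^{-3M|I|}$. Hence
$$|1/\hat\mu(I)-1/\kappa(I)|\le Ce^{-cn+9M|I|}\quad\text{for all even }|I|.$$

Define
$$\nu_w(\sigma)=2^{-n}\sum_{|I|\text{ even}}\frac{w_I\sigma_I}{\hat\mu(I)}.$$
Its total mass is one. Both sides of (2) have Fourier coefficient $w_I$ for even $|I|$ and zero for odd $|I|$, so (2) holds.

It remains to prove positivity. For $\|w\|_\infty\le\varepsilon$, Lemma S4 gives
$$\begin{aligned}2^n\nu_w(\sigma)&\ge\tfrac12\{\Psi(w\sigma)+\Psi(-w\sigma)\}-Ce^{-cn}(1+\varepsilon e^{9M})^n\\&\ge e^{-2K_0\varepsilon n}-Ce^{-(c-\varepsilon e^{9M})n}.\end{aligned}$$
This is positive for a sufficiently small constant $\varepsilon$ and all large $n$. $\square$

## S3 Proofs of the statistical consequences

### S3.1 Proofs of Theorem 3 and Corollary 1

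Write $P=P_{h,J^0}$, and apply Theorem 2 to the spanning subgraph. For $y\in\{-1,1\}^n$, put
$$q(y)=\prod_i\frac{1+u_iy_i}2,\qquad w_i(y)=\frac{\tau y_i}{1+u_iy_i}\in[-\varepsilon,\varepsilon].$$
Then $\Pr_{P,\pm\tau}(z,y)=q(y)P(z)\prod_i\{1\pm w_i(y)z_i\}$. By (2),
$$\tfrac12({\Pr}_{P,\tau}+{\Pr}_{P,-\tau})(z,y)=2^nq(y)\sum_\sigma\nu_{w(y)}(\sigma)\,P(z)\mu_\beta(\sigma z).$$

As a function of $z$, the product $P(z)\mu_\beta(\sigma z)$ is a positive multiple of $P_{h,J^\sigma}(z)$. Here $J^\sigma_{ij}=J^0_{ij}+\beta\sigma_i\sigma_j$ on the subgraph, and $J^\sigma=J^0$ elsewhere. This law belongs to $\mathcal P(B)$.

The left side is therefore a nonnegative combination of null distributions indexed by $(y,\sigma)$. The coefficients sum to one because it has total mass one. This proves Theorem 3.

For Corollary 1, take $w=\sqrt{|\varrho|}\,\mathbf 1$. Independently draw a uniform sign vector $\sigma^0$, vectors $\sigma,\sigma'\sim\nu_w$, and vectors $\xi,\xi'\sim\mu_\beta$. Set
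$$Z=\sigma^0\sigma\xi,\qquad Y=\sigma^0\sigma'\xi'.$$
Given $(\sigma^0,\sigma,\sigma')$, these are independent zero-field Ising vectors with strengths in $\{0,\pm\beta\}$. Unconditionally, $Z$ is uniform and independent of $ZY=(\sigma\xi)(\sigma'\xi')$. By (2), $ZY$ is a fair overall sign times i.i.d. signs of mean $|\varrho|$. $\square$

### S3.2 Proof of Theorem 4

With bounded degrees, the configuration model is simple with probability bounded away from zero. We may therefore establish high-probability properties in that model.

**Part (a).** Fix $r$. By the standard branching-process approximation of neighborhoods, with probability tending to one a positive fraction of vertices have only degree-$d$ vertices within distance $r$. Greedy selection and pairing within covariate levels give a design as in Section 3.1 with $S$ of order $n$.

Use the two-sided version of (1). By Theorem 1, there is $n_r$ such that for $n\ge n_r$ this design exists with probability at least $1-1/r$, and the test has power at least $1-1/r$ for all $|\tau|\ge2t_r/c_0$. Let $r\to\infty$ slowly enough that $n\ge n_r$. Since $t_r\to0$, part (a) follows.

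**Part (b).** Choose $k$ so that $b=4^{-1/k}(d-1)$ satisfies $b\tanh B>1$. Fix $\eta\le\min\{\eta_0,1/(2k+3)\}$.

A random graph with prescribed degrees in $[3,\Delta]$ satisfies Condition 1 with probability tending to one, for some $\varphi=\varphi(\Delta)>0$ (Benjamini et al., 2014).

For small $\delta$, a given set of $v\le\delta n$ vertices spans more than $(1+\eta)v$ edges with probability at most $2^{\Delta v}(\Delta v/n)^{(1+\eta)v}$. Condition 2(iii) therefore fails with probability at most
$$\sum_{1\le v\le\delta n}\{C(v/n)^\eta\}^v=o(1).$$
The same bound with a smaller $\eta$ excludes sets of any fixed size that span more edges than vertices. Hence the cycles shorter than $1/\eta$ are at mutual distance greater than $2k$, with probability tending to one.

Delete one edge from each such cycle. The resulting spanning subgraph satisfies Condition 2(ii) and (iii). A cut containing a deleted edge also contains a retained edge of the same cycle, so Condition 1 holds with $\varphi/2$.

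To verify Condition 2(i), extend a directed edge backward for $k$ steps, choosing uniformly among nonbacktracking continuations. The walk repeats no vertex, and at most two of its choices are made at vertices that lost an edge. At those steps it has at least $d-2\ge(d-1)/2$ options, and at all others it has at least $d-1$. Each walk thus has probability at most $4(d-1)^{-k}=b^{-k}$, so there are at least $b^k$ walks.

Theorem 3 now applies with $\tau_0=\varepsilon/2$, which depends only on $d$, $\Delta$ and $B$. $\square$
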